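\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem*{model*}{Model}

\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cW}{\mathcal W}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ball}{\mathbb B}
\newcommand{\tO}{\widetilde O}
\newcommand{\dmin}{d_{\min}}
\newcommand{\Gap}{\operatorname{Gap}}
\newcommand{\norm}[1]{\lVert #1\rVert}
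\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Near-Optimal Policy Gradient Methods for\\ Zero-Sum Convex Markov Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that independent policy gradient methods find an $\epsilon$-Nash equilibrium of a two-player zero-sum convex Markov game in $O(1/\epsilon)$ iterations with exact gradients, and in $\tO(1/\epsilon)$ iterations and $\tO(1/\epsilon^2)$ samples with sampled trajectories. The sample bound is optimal in $\epsilon$ up to logarithmic factors. The previous guarantees, due to \citet{KVGP}, were $\tO(\epsilon^{-11/2})$ iterations and $\tO(\epsilon^{-11})$ samples.

The result follows from a dimension-free theorem for constrained hidden-convex--hidden-concave problems, in which each player's hidden map is unknown and may depend on the opponent. For this class both exponents are optimal. We reduce the problem to a short sequence of games on small balls. With exact gradients, these are solved using the fact that the gradient field is monotone up to an error proportional to its residual. With noisy gradients, they are solved by a method that takes each step from an average of past iterates at dyadic lags.
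\end{abstract}

\section{Introduction}

In a convex Markov game (cMG), each player minimizes a convex function of its state-action occupancy measure \citep{Gemp}. The model covers objectives such as exploration, imitation and fairness, which are not sums of per-step rewards. Such objectives need not satisfy a Bellman equation, so algorithms that solve one matrix game per state and propagate values are unavailable.

Policy gradient methods do not need a Bellman equation, but they face a nonconvex-nonconcave objective. Passing to occupancy measures does not repair this, because the change of variables that makes one player's problem convex moves with the other player's policy. \citet{KVGP} obtained the first convergence guarantees for zero-sum cMGs, by regularizing the game until a proximal Polyak--\L ojasiewicz inequality holds. To our knowledge, their bounds (Table~\ref{tab}) have not been improved. They are far from the $O(1/\epsilon)$ iterations and $O(1/\epsilon^2)$ samples that suffice for convex-concave problems. This leads to the question:
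\begin{equation}
\textit{Can zero-sum convex Markov games be solved at the rates of convex-concave problems?}\tag{$\star$}\label{question}
\end{equation}
We prove that they can, with no loss in the rate for exact gradients and a polylogarithmic loss for sampled ones.

\begin{table}[ht]
\centering
\begin{tabular}{lcc}
\toprule
 & Iterations & Samples\\
\midrule
\texttt{Nest-PG} \citep{KVGP} & $\tO(\epsilon^{-11/2})$ & $\tO(\epsilon^{-27/2})$\\
\texttt{Alt-PGDA} \citep{KVGP} & $O(\epsilon^{-6})$ & $\tO(\epsilon^{-11})$\\
Theorem~\ref{thm:main}, exact gradients & $O(\epsilon^{-1})$ & --\\
Theorem~\ref{thm:main}, sampled trajectories & $\tO(\epsilon^{-1})$ & $\tO(\epsilon^{-2})$\\
Lower bounds (Proposition~\ref{prop:lower}) & $\Omega(\epsilon^{-1})$ & $\Omega(\epsilon^{-2})$\\
\bottomrule
\end{tabular}
\caption{Dependence on $\epsilon$. Earlier sample counts are iterations times batch size, read from the formal theorems of that paper. The iteration lower bound concerns dimension-free guarantees for the class of Definition~\ref{def:hcc}.}
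\label{tab}
\end{table}

\subsection{Technical Overview}

Gradient domination bounds suboptimality by the size of the gradient. We also use the direction along which this bound is attained.
\begin{itemize}
\item Hidden convexity gives the usual gradient inequality with the displacement $z-z'$ replaced by a curved field $h(z;z')$. On a ball of radius $r$, the two differ by a map with Lipschitz constant $O(r)$. Our algorithms never evaluate $h$.
\item Each player follows a trust-region scheme. A step either moves far and makes definite progress, or stays inside its ball and certifies a global approximate best response. This reduces the game to $O(\log^2(1/\epsilon))$ games on small balls.
\item On such balls the gradient field is monotone up to an error proportional to the current residual. If regularization and residual are reduced together, the extragradient method sees only strongly monotone behavior.
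\item Noise keeps the residual large, so this argument no longer applies. We instead start step $t$ from an average of the iterates $z_{t-2^j}$, with weights proportional to $2^{-j}$. The analysis then gains a negative quadratic term at every time scale. These terms absorb the curvature of $h$ once $r$ is of order $1/\log(1/\epsilon)$ (Lemma~\ref{lem:memory}).
\end{itemize}

\subsection{Our Contributions}

Our answer to \eqref{question} is the following.

\begin{theorem*}[Informal version of Theorem~\ref{thm:main}]
In a smooth two-player zero-sum cMG whose initial distribution $\varrho$ has full support, independent policy gradient methods return an $\epsilon$-Nash equilibrium using $O(1/\epsilon)$ exact gradients, or using $\tO(1/\epsilon)$ iterations and $\tO(1/\epsilon^2)$ samples. The hidden factors are polynomial in $|\cA|+|\cB|$, $1/(1-\gamma)$ and $1/\min_s\varrho(s)$.
\end{theorem*}

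\begin{itemize}
\item The guarantee holds with high probability for the final output. No best iterate has to be identified, and the players never exchange policies.
\item Theorems~\ref{thm:exact} and~\ref{thm:stoch} give the same rates for general hidden-convex--hidden-concave problems with constraints and coupled hidden maps. Theorem~\ref{thm:nonsmooth} gives $\tO(1/\epsilon^2)$ oracle calls without smoothness of the objective.
\end{itemize}

\paragraph{Key ingredients.} Besides the ideas above, we use the extragradient method \citep{Korp}, forward-backward-forward splitting \citep{Tseng}, recursive regularization \citep{AZ,CL} and randomized multilevel estimation \citep{BG,Asi}. Appendix~\ref{app:related} gives fuller attributions.

\section{Preliminaries}

\paragraph{Notation.} Norms are Euclidean unless marked otherwise, and $\ball(x,r)$ is a closed ball. For a closed convex set $\cW$, we write $\Pi_\cW$ for the projection and $N_\cW(z)$ for the normal cone. Throughout, $z=(x,y)$, $z'=(x',y')$ and $\cZ=\cX\times\cY$. For a function $\varphi$ on a product domain,
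\[
\Gap_\varphi(x,y):=\max_{y'}\varphi(x,y')-\min_{x'}\varphi(x',y).
\]
A point with gap at most $\epsilon$ is an \emph{$\epsilon$-saddle point}. In particular, it is an $\epsilon$-Nash equilibrium. From now on, $O(\cdot)$ hides only absolute constants.

\subsection{Convex Markov Games}

Let $\cS,\cA,\cB$ be finite sets of states and actions, $P:\cS\times\cA\times\cB\to\Delta(\cS)$ a transition kernel, $\varrho$ an initial distribution and $\gamma\in[0,1)$ a discount factor. Put $n:=|\cA|+|\cB|$. The policy sets are $\cX=\Delta(\cA)^{\cS}$ and $\cY=\Delta(\cB)^{\cS}$. A profile $z$ has occupancy measures
\[
d^z(s):=(1-\gamma)\sum_{t\ge0}\gamma^t\,\mathbb P_z(s_t=s),\qquad
\lambda_1(z)(s,a):=d^z(s)x_s(a),\qquad \lambda_2(z)(s,b):=d^z(s)y_s(b).
\]

\begin{definition}[Zero-sum cMG]\label{def:cmg}
The players have costs $F_1:\Delta(\cS\times\cA)\times\cY\to\R$ and $F_2:\Delta(\cS\times\cB)\times\cX\to\R$ with
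\[
U(z):=F_1(\lambda_1(z);y)=-F_2(\lambda_2(z);x).
\]
For each $y$, the function $F_1(\cdot\,;y)$ is convex on the polytope $\{\lambda_1(u,y):u\in\cX\}$. The symmetric condition holds for $F_2$.
\end{definition}

This says that each best-response problem is a convex program in the player's own occupancy measure, as in \citet{Gemp}. It is the hidden convexity property on which the analysis of \citet{KVGP} rests. Like them, we assume coverage and smoothness.

\begin{assumption}\label{as:cover}
There is $\dmin>0$ with $d^z(s)\ge\dmin$ for all $z,s$. If $\varrho$ has full support, one can take $\dmin=(1-\gamma)\min_s\varrho(s)$.
\end{assumption}

\begin{assumption}\label{as:smooth}
We have $\norm{\nabla_\lambda F_1}_\infty\le L_F$ and
$\norm{\nabla_\lambda F_1(\lambda;y)-\nabla_\lambda F_1(\lambda';y')}_\infty\le L_F(\norm{\lambda-\lambda'}+\norm{y-y'})$. The same bounds hold for $F_2$.
\end{assumption}

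Let $\psi^z:=\nabla_\lambda F_1(\lambda_1(z);y)$ and $Q^z(s,a):=\E_z[\sum_t\gamma^t\psi^z(s_t,a_t)\mid s_0=s,a_0=a]$. By the chain rule and the policy gradient theorem, the first player's policy gradient is
\begin{equation}\label{eq:pg}
G_1(z)(s,a)=d^z(s)\,Q^z(s,a).
\end{equation}
Defining $G_2$ from $F_2$ in the same way gives $G=(G_1,G_2)=(\nabla_xU,-\nabla_yU)$.

\subsection{Policy Gradient Estimators}

Each player observes the states and its own actions, in episodes started from $\varrho$. As in \citet{KVGP}, it can query $\nabla_\lambda F_i$ at an estimate of its own occupancy measure, with the opponent's current policy as the second argument. It does not know $P$ and does not see the opponent's actions or policy. The players share the problem constants and a schedule, which says who is estimating in each episode and how long the episode lasts. The schedule is random, but it can be drawn before play begins. A \emph{sample} is one time step.

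\begin{definition}[Gradient estimator]\label{def:est}
Fix $K\ge1$. The opponent follows $y$ throughout. Every occurrence of $N$ or $N'$ is a fresh variable with $\mathbb P(N=k)=(1-\gamma)\gamma^k$ for $k\ge0$.
\begin{enumerate}
\item Draw $i\in\{1,\dots,K\}$ with probability $2^{-i}$, and set $i=0$ with the remaining probability. Record $(s_N,a_N)$ in each of $2^i$ on-policy episodes, and let $\hat\lambda_k$ be the empirical law of the first $k$ records. Set
\[
\hat\psi:=\nabla_\lambda F_1(\hat\lambda_1;y)+2^i\big(\nabla_\lambda F_1(\hat\lambda_{2^i};y)-\nabla_\lambda F_1(\hat\lambda_{2^{i-1}};y)\big),
\]
omitting the second term if $i=0$.
\item In one further episode, follow $x$ except for a uniformly random action at time $N$. Return the vector whose only nonzero entry is at $(s_N,a_N)$ and equals $\frac{|\cA|}{1-\gamma}\hat\psi(s_{N+N'},a_{N+N'})$.
\end{enumerate}
The players then swap roles. We denote the pair of estimates by $\hat G(z)$.
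\end{definition}

\begin{lemma}\label{lem:est}
The estimator uses $O(K/(1-\gamma))$ samples in expectation, and
\[
\norm{\E\hat G(z)-G(z)}\le\frac{\sqrt n\,L_F\,2^{-K/2}}{1-\gamma},\qquad
\E\norm{\hat G(z)}^2\le\frac{2(K+1)n^2L_F^2}{(1-\gamma)^2}.
\]
\end{lemma}

\subsection{Optimization Theory}

Now let $\cX,\cY$ be arbitrary compact convex sets, let $f:\cZ\to\R$, and let $G=(G_1,G_2)=(\nabla_xf,-\nabla_yf)$.

\begin{definition}[HCC]\label{def:hcc}
Let $\beta,D>0$ with $\beta D\ge1$. The function $f$ is \emph{$(\beta,D)$-hidden convex-concave} if there is a continuous map $h_1(z;u)$ on $\cZ\times\cX$ with the following properties, and a map $h_2$ on $\cZ\times\cY$ with the symmetric properties for $-f$ and $G_2$.
\begin{itemize}
\item[(H1)] $f(x,y)-f(u,y)\le\ip{G_1(z)+\nu}{h_1(z;u)}$ for all $\nu\in N_\cX(x)$.
\item[(H2)] The error $e_1(z;u):=h_1(z;u)-(x-u)$ vanishes when $x=u$. If $\norm{x-u},\norm{x'-u}\le t\le1/\beta$, then $\norm{e_1(z;u)-e_1(z';u)}\le\beta t\norm{z-z'}$.
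\item[(H3)] $\norm{h_1}\le D$ and $\operatorname{diam}\cX\le D$.
\end{itemize}
We write $h(z;z'):=(h_1(z;x'),h_2(z;y'))=z-z'+e(z;z')$.
\end{definition}

Convex-concave functions are the case $e=0$. If $\norm G\le L$, then $f$ is $L$-Lipschitz in each block; this follows by applying (H1) and (H2) along a finely divided segment. The next two propositions give the main examples.

\begin{proposition}[cMGs are HCC]\label{prop:cmg}
Under Assumptions~\ref{as:cover} and~\ref{as:smooth}, $U$ is $(\beta,D)$-HCC, $\norm G\le L$, and $G$ is $\ell$-Lipschitz, where
\[
\beta=\frac{4\sqrt n}{(1-\gamma)\dmin},\qquad D=\frac{\sqrt2}{\dmin},\qquad L=\frac{\sqrt n\,L_F}{1-\gamma},\qquad \ell=\frac{4nL_F}{(1-\gamma)^2}.
\]
\end{proposition}

\begin{proposition}[Smooth hidden maps]\label{prop:hidden}
Let $f$ be differentiable, with $f(x,y)=H_y(c(x,y))$ for convex functions $H_y$. Suppose that each set $c(\cX,y)$ is convex with diameter at most $\mu_cD$, and that $\norm{c(x,y)-c(u,y)}\ge\mu_c\norm{x-u}$. Suppose also that the Jacobian $\mathbf J(z)=\partial_xc(z)$ is $\ell_c$-Lipschitz on $\cZ$, with $\mathbf J^\top\mathbf J\succeq\mu_c^2\mathbf I$. If the symmetric conditions hold for $-f$ in $y$, then $f$ is $(\beta,D)$-HCC with $\beta=\max\{4\ell_c/\mu_c,1/D\}$.
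\end{proposition}

\section{Fast Rates in Hidden Convex-Concave Min-Max Optimization}\label{sec:minmax}

In this section $f$ is $(\beta,D)$-HCC, $\norm G\le L$, and $0<\epsilon\le LD$. Except in Theorem~\ref{thm:nonsmooth}, $G$ is $\ell$-Lipschitz.

\begin{model*}[Stochastic first-order oracle]
A query at $z\in\cZ$ returns $\hat G(z)=G(z)+\xi$. Conditionally on the past, $\norm{\E\xi}\le b$ and $\E\norm\xi^2\le\sigma^2$.
\end{model*}

A method is \emph{independent} if each player computes its block of every query, and of the output, from its own blocks of the earlier answers. Our methods project onto the intersection of $\cX$ or $\cY$ with a ball, and we treat these projections as exact.

\begin{theorem}[Exact gradients]\label{thm:exact}
A deterministic independent method finds an $\epsilon$-saddle point with $O\big((\ell+\beta L)\beta^4D^6/\epsilon\big)$ evaluations of $G$.
\end{theorem}

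\begin{theorem}[Stochastic gradients]\label{thm:stoch}
Let $\Xi:=2+\beta D+(\ell D^2+LD+\sigma D)/\epsilon$. Suppose that $b\le c_0\epsilon/(\beta^3D^4\log^4\Xi)$ for a small absolute constant $c_0$. An independent method finds an $\epsilon$-saddle point with probability at least $1-p$ using
\[
\tO\left(\frac{(\ell+\beta L)\beta^4D^6}{\epsilon}+\frac{\sigma^2\beta^8D^{10}}{\epsilon^2}\right)
\]
oracle calls, where $\tO$ hides a polynomial in $\log(\Xi/p)$.
\end{theorem}

\begin{theorem}[Nonsmooth objectives]\label{thm:nonsmooth}
Drop the differentiability of $f$, and let $G$ be any measurable field with $\norm G\le L$ for which Definition~\ref{def:hcc} holds. Then Theorem~\ref{thm:stoch} holds with $\ell=0$ and with $\sigma+L$ in place of $\sigma$.
\end{theorem}

The rest of the section describes the methods. All proofs are in Appendix~\ref{app:minmax}.

\subsection{Local Problems}

Fix $0<r\le1/(64\beta)$. A \emph{local problem} with center $\bar z\in\cZ$ has domain $\cW=\cX'\times\cY'$, where $\cX'=\cX\cap\ball(\bar x,r)$ and $\cY'=\cY\cap\ball(\bar y,r)$. Given weights $\tau_x,\tau_y\ge0$ and an anchor $\hat z\in\cW$, its objective and field are
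\[
\varphi(z)=f(z)+\tfrac{\tau_x}2\norm{x-\hat x}^2-\tfrac{\tau_y}2\norm{y-\hat y}^2,\qquad
A(z)=G(z)+\big(\tau_x(x-\hat x),\,\tau_y(y-\hat y)\big).
\]
The problem has \emph{modulus} $\mu$ if $\tau_x,\tau_y\ge\mu$. It is \emph{basic} if $\hat z=\bar z$ and $\tau_x,\tau_y\le L/r$. Adding $\mu(z-z')$ to the field, with $z'\in\cW$, gives another local problem on $\cW$, of modulus $\mu$.

The elements of $\cR(z):=A(z)+N_\cW(z)$ are called \emph{residuals}. A \emph{solution} is a point $z^\star$ with $0\in\cR(z^\star)$. One exists by Brouwer's theorem, applied to $z\mapsto\Pi_\cW(z-A(z))$. We put
\[
\kappa:=100D/r,\qquad \ell_r:=\ell+2L/r.
\]

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item[(a)] Let $q(x)=\frac{\tau_x}2\norm{x-\hat x}^2$. For $x,u\in\cX'$, $y\in\cY$ and $v_1\in G_1(z)+\nabla q(x)+N_{\cX'}(x)$,
\[
f(x,y)+q(x)-f(u,y)-q(u)+\tfrac{\tau_x}4\norm{x-u}^2\le\ip{v_1}{h_1(z;u)}.
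\]
\item[(b)] For $z'\in\cW$, the map $e(\cdot\,;z')$ is $3\beta r$-Lipschitz on $\cW$, and $\norm{h(z;z')}\le\min\{\frac54\norm{z-z'},3r\}$ on $\cW$.
\item[(c)] If $v\in\cR(z)$, then $\Gap_\varphi(z)\le3r\norm v$.
\item[(d)] If the problem has modulus $\mu$, $v\in\cR(z)$ and $v'\in\cR(z')$, then
\[
\tfrac\mu2\norm{z-z'}^2\le\ip v{h(z;z')}+\ip{v'}{h(z';z)}\le\ip{v-v'}{z-z'}+\beta(\norm v+\norm{v'})\norm{z-z'}^2.
\]
\end{enumerate}
\end{lemma}

\subsection{Nested Trust-Region Iterations}

The following procedure removes the ball constraint of one player. Let $C\subseteq\cY$ be compact and let $g(x,y)=f(x,y)-q(y)$ with $q$ continuous. A \emph{$\delta$-step from $\bar x$} is any $\delta$-saddle point $(x^+,y^+)$ of
\[
g(x,y)+\frac{8\delta}{r^2}\norm{x-\bar x}^2\qquad\text{on }\big(\cX\cap\ball(\bar x,r)\big)\times C.
\]

\begin{quote}
$\mathtt{Release}_x(\epsilon)$. Start from any $\bar x\in\cX$ and set $E\gets LD$.
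\begin{enumerate}
\item While $E>\epsilon/(2\kappa)$: take a $\delta$-step from $\bar x$ with $\delta=E/(2\kappa)$, then set $\bar x\gets x^+$ and $E\gets E-\delta$.
\item Return an $(\epsilon/\kappa)$-step from $\bar x$.
\end{enumerate}
\end{quote}

\begin{lemma}\label{lem:release}
$\mathtt{Release}_x(\epsilon)$ returns an $\epsilon$-saddle point of $g$ on $\cX\times C$. The accuracies $\delta$ of its steps lie in $[\epsilon/(4\kappa^2),Lr/100]$ and satisfy $\sum\delta^{-k}=O(\kappa^{2k+1}\epsilon^{-k})$ for $k=1,2$.
\end{lemma}

Define $\mathtt{Release}_y$ symmetrically. Our method runs $\mathtt{Release}_x(\epsilon)$ with $g=f$ and $C=\cY$. It computes each $\delta$-step by $\mathtt{Release}_y(\delta)$, applied to $f+\frac{8\delta}{r^2}\norm{x-\bar x}^2$ with $C=\cX\cap\ball(\bar x,r)$. The steps of the inner procedure are basic local problems, because $16\delta/r^2\le L/r$ at both levels. Two applications of Lemma~\ref{lem:release} give the following.

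\begin{corollary}\label{cor:reduction}
An $\epsilon$-saddle point of $f$ on $\cZ$ is obtained by computing $\delta$-saddle points of a sequence of basic local problems. The accuracies $\delta$ are fixed in advance, lie in $[\epsilon/(16\kappa^4),Lr]$, and satisfy $\sum\delta^{-k}=O(\kappa^{4k+2}\epsilon^{-k})$ for $k=1,2$.
\end{corollary}

\subsection{Extragradient with Vanishing Regularization}

With exact gradients we use an extragradient step that carries a residual $v\in\cR(z)$ along with the point:
\begin{equation}\tag{EG}\label{eq:eg}
w=\Pi_\cW(z-\eta v),\qquad z_+=\Pi_\cW(z-\eta A(w)),\qquad v_+=\frac{z-z_+}\eta-A(w)+A(z_+).
\end{equation}
Given a basic local problem with field $A$, put $\mu_i=2^{-i}L/r$ and $\eta=1/(2\ell_r)$. Start from $(z,v)=(\bar z,G(\bar z))$. In stage $i=1,2,\dots$, replace $v$ by $v-\mu_i(z-\bar z)$, and then make $\lceil12/(\eta\mu_i)\rceil$ steps of \eqref{eq:eg} for the field $A(z)+\mu_i(z-\bar z)$. Stop after the first stage with $9\mu_ir^2\le\delta$.

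\begin{lemma}\label{lem:exact}
For $\delta\le Lr$, this returns a $\delta$-saddle point after $O(\ell_rr^2/\delta)$ evaluations of $G$.
\end{lemma}

\subsection{Stochastic Iterations with Dyadic Memory}

Let $T=2^J$ and $\omega_j:=2^{-j}/(2-2^{-J})$ for $0\le j\le J$, so that $\sum_j\omega_j=1$. For a sequence $z_0,\dots,z_T$, extended by $z_t=z_0$ for $t<0$, define
\[
m_t:=\sum_{j=0}^J\omega_j\,z_{t-2^j}.
\]
The usual analysis of gradient steps telescopes squared distances, which relies on $z-z^\star$ being a gradient field. The next lemma replaces this step for fields that have no potential.

\begin{lemma}[Dyadic memory]\label{lem:memory}
Let $h:\R^k\to\R^k$ be such that $z\mapsto h(z)-z$ is $\alpha$-Lipschitz, with $\alpha\le\frac1{4(J+1)}$. For every sequence $z_0,\dots,z_T$,
\[
\sum_{t=1}^T\ip{m_t-z_t}{h(z_t)}\le2(J+1)\norm{h(z_0)}^2-\frac14\sum_{t=1}^T\norm{m_t-z_t}^2.
\]
\end{lemma}

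Let $\hat A$ be the field $A$ with $G$ replaced by the oracle. An \emph{epoch} started at $z_0\in\cW$ performs, for $t=1,\dots,T$,
\begin{equation}\tag{DM}\label{eq:dm}
g_t=\hat A(\Pi_\cW m_t),\qquad w_t=\Pi_\cW(m_t-\eta g_t),\qquad g_t'=\hat A(w_t),\qquad z_t=w_t+\eta(g_t-g_t'),
\end{equation}
and returns $\bar w=\frac1T\sum_tw_t$.

\begin{lemma}\label{lem:epoch}
Consider a local problem with modulus $\mu>0$, an $\ell_A$-Lipschitz field and a solution $z^\star$. If $\norm{z_0-z^\star}\le R$, $\eta\le1/(10\ell_A)$ and $12\beta r(J+1)\le1$, then
\[
\E\norm{\bar w-z^\star}^2\le\frac{13(J+1)R^2}{\mu\eta T}+\frac{128\eta\sigma^2}\mu+\frac{7b^2}{\mu^2}.
\]
\end{lemma}

The stochastic local solver runs epochs while repeatedly doubling the regularization and halving $R$. Its parameters are given in Appendix~\ref{app:stoch}.

\section{Main Results for Convex Markov Games}

We now apply Section~\ref{sec:minmax} to $f=U$. An \emph{iteration} is one evaluation of the exact gradient, or of a batch average of the estimator of Definition~\ref{def:est}.

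\begin{theorem}\label{thm:main}
Consider a zero-sum cMG satisfying Assumptions~\ref{as:cover} and~\ref{as:smooth}. Let $0<\epsilon\le L_F$ and
\[
T_\epsilon:=\frac{n^3L_F}{(1-\gamma)^6\,\dmin^{11}\,\epsilon}.
\]
\begin{enumerate}
\item[(i)] With exact policy gradients, an independent method returns $z$ with $\Gap_U(z)\le\epsilon$ after $O(T_\epsilon)$ iterations.
\item[(ii)] With sampled trajectories, an independent method returns such a $z$ with probability at least $1-p$ after $\tO(T_\epsilon)$ iterations. Its expected number of samples is
\[
\tO\left(\frac{n^6L_F^2}{(1-\gamma)^{11}\,\dmin^{18}\,\epsilon^2}\right).
\]
\end{enumerate}
Here $\tO$ hides a polynomial in $\log(T_\epsilon/p)$.
\end{theorem}

The number of states enters through $1/\dmin\ge|\cS|$. Taking $p=\epsilon/(2LD)$ gives $\E\Gap_U(z)\le2\epsilon$. Assumption~\ref{as:smooth} is not needed when exact subgradients are available. If $\psi^z$ in \eqref{eq:pg} is a measurable choice of subgradient with $\norm{\psi^z}_\infty\le L_F$, and likewise for the second player, then Theorem~\ref{thm:nonsmooth} applies and gives the rate $\tO(1/\epsilon^2)$.

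The following consequences of standard lower bounds show in what sense the exponents are optimal.

\begin{proposition}\label{prop:lower}
\begin{enumerate}
\item[(i)] Let $\epsilon\le1/32$. Any method that returns an $\epsilon$-Nash equilibrium with probability at least $2/3$ needs $\Omega(1/\epsilon^2)$ samples in expectation on some cMG with $|\cS|=2$, $n=3$, $\gamma=\frac12$, uniform $\varrho$ and known linear costs with $L_F=1$.
\item[(ii)] Any deterministic method needs $\Omega(1/\epsilon)$ gradient evaluations to find an $\epsilon$-saddle point of some $(1,2)$-HCC function with $\ell=1$ and $L=3$.
\end{enumerate}
\end{proposition}

\section{Conclusion and Future Work}

Up to logarithmic factors, learning an equilibrium of a zero-sum cMG takes as many samples, as a function of $\epsilon$, as estimating the bias of a coin. This holds even for players who learn independently.

Several questions remain. We have not removed the logarithmic factors from the sample bound. The constants and the powers of $1/\dmin$ are large, and the methods have several loops. Our guarantee concerns the returned policies and says nothing about those played along the way. Finally, the instances in Proposition~\ref{prop:lower}(ii) have dimension growing with $1/\epsilon$. They do not exclude an algorithm for cMGs with known dynamics whose cost is polynomial in the game parameters and in $\log(1/\epsilon)$. We do not know whether one exists.

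\appendix
\section*{Roadmap of the Appendix}
Appendix~\ref{app:related} discusses earlier work. Appendix~\ref{app:minmax} proves the optimization results, and Appendix~\ref{app:cmg} proves the results on games and the lower bounds.

\section{Further Related Work}\label{app:related}

\paragraph{Hidden convexity.} \citet{Zhang} used hidden convexity to analyze policy gradients with general utilities, and \citet{FHH} developed a general theory for stochastic minimization. \citet{Tyurin} report $\tO(1/\epsilon^2)$ oracle calls for nonsmooth stochastic hidden convex minimization. Theorem~\ref{thm:nonsmooth} attains this exponent with two players and constraints. Games in which each player has a separate hidden map were studied by \citet{VFP} and \citet{Sakos}. Condition (H1) alone is a form of invexity \citep{Hanson}; our rates come from (H2).

\paragraph{Markov games.} For linear utilities, \citet{DFG} proved polynomial convergence of independent policy gradient, and \citet{Cen} obtained $\tO(1/\epsilon)$ iterations using value updates. For general utilities, \citet{BPV} characterize equilibria as first-order stationary points and give rates for potential games.

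\paragraph{Techniques.} Nested proximal loops for the two players appear in \citet{LJJ}. The use of the residual as a potential for constrained extragradient steps, and of a carried normal vector in the extrapolation, follows \citet{COZ22,COZ24}. With $m_t=z_{t-1}$, the iteration \eqref{eq:dm} is a form of the method of \citet{Tseng}. The doubling scheme in Appendix~\ref{app:stoch} is the recursive regularization of \citet{AZ} and \citet{CL}; see \citet{Ala} for constrained monotone problems. The confidence boosting is from \citet{NY}. Lemma~\ref{lem:memory} is modeled on the sector condition for nonsymmetric Dirichlet forms \citep{MR}, applied to a discrete fractional derivative. Step 1 of Definition~\ref{def:est} is the multilevel estimator of \citet{BG}, and step 2 is a standard sampler \citep{KL,AKLM}.

\section{Constrained Min-Max Optimization Under Hidden Convexity}\label{app:minmax}

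\subsection{Key Lemmata}

\begin{proof}[Proof of Proposition~\ref{prop:hidden}]
Let $h_1(z;u):=\mathbf J(z)^+(c(x,y)-c(u,y))$, where $\mathbf J^+=(\mathbf J^\top\mathbf J)^{-1}\mathbf J^\top$. Then (H3) is immediate. For $\theta\in[0,1]$, let $x_\theta\in\cX$ satisfy $c(x_\theta,y)=(1-\theta)c(x,y)+\theta c(u,y)$. We have $\norm{x_\theta-x}\le\theta D$, so Taylor's formula gives $(x-x_\theta)/\theta\to h_1(z;u)$ as $\theta\to0$. Moreover, $f(x,y)-f(x_\theta,y)\ge\theta(f(x,y)-f(u,y))$, and $\ip\nu{x-x_\theta}\ge0$ for $\nu\in N_\cX(x)$. Dividing by $\theta$ and passing to the limit proves (H1).

For (H2), write $e_1=\mathbf J(z)^+R(z)$ with
\[
R(z)=\int_0^1\big[\mathbf J(u+\theta(x-u),y)-\mathbf J(z)\big](x-u)\,d\theta.
\]
Where $\norm{x-u}\le t$, the map $R$ is bounded by $\ell_ct^2/2$ and is $3\ell_ct$-Lipschitz. For matrices of full column rank,
\[
\mathbf A^+-\mathbf B^+=-\mathbf A^+(\mathbf A-\mathbf B)\mathbf B^++(\mathbf A^\top\mathbf A)^{-1}(\mathbf A-\mathbf B)^\top(\mathbf I-\mathbf B\mathbf B^+),
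\]
so $\mathbf J^+$ is $2\ell_c/\mu_c^2$-Lipschitz. Hence $e_1$ has Lipschitz constant at most $3\ell_ct/\mu_c+(\ell_ct/\mu_c)^2\le\beta t$ for $t\le1/\beta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
(a) Applying (H2) with $z'=(u,y)$ gives $\norm{e_1(z;u)}\le\beta\norm{x-u}^2$. For any $c\in\cX'$ we have $\norm{x-c}\le2r$, and therefore
\begin{equation}\label{eq:quad}
\ip{x-c}{h_1(z;u)}\ge\ip{x-c}{x-u}-2\beta r\norm{x-u}^2\ge\tfrac12\norm{x-c}^2-\tfrac12\norm{u-c}^2+\tfrac14\norm{x-u}^2.
\end{equation}
Since $\cX$ meets the interior of $\ball(\bar x,r)$, every element of $N_{\cX'}(x)$ has the form $\nu+\theta(x-\bar x)$. Here $\nu\in N_\cX(x)$, $\theta\ge0$, and $\theta=0$ unless $\norm{x-\bar x}=r$. By \eqref{eq:quad} with $c=\bar x$, we have $\theta\ip{x-\bar x}{h_1}\ge0$. Adding (H1) and $\tau_x$ times \eqref{eq:quad} with $c=\hat x$ proves (a).

(b) By (H2) with $t=2r$, each block of $e(\cdot\,;z')$ is $2\beta r$-Lipschitz, and $2\sqrt2<3$. Also $e(z';z')=0$, so $\norm{h(z;z')}\le\frac{67}{64}\norm{z-z'}\le\frac{67}{64}\cdot2\sqrt2\,r<3r$.

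(c, d) Adding (a) to its counterpart for the second player gives
\[
\varphi(x,y')-\varphi(x',y)+\tfrac\mu4\norm{z-z'}^2\le\ip v{h(z;z')}.
\]
Taking $\mu=0$, maximizing over $z'$ and using (b) proves (c). Adding the same inequality with $z$ and $z'$ exchanged proves the first part of (d). The second part follows from $\norm{e(z;z')}\le\beta\norm{z-z'}^2$.
\end{proof}

\subsection{Convergence of the Trust-Region Iterations}

\begin{proof}[Proof of Lemma~\ref{lem:release}]
Let $\Phi(x):=\max_{y\in C}g(x,y)$ and $\Delta(x):=\Phi(x)-\min_\cX\Phi\in[0,LD]$. Gaps of $g$ are taken over $\cX\times C$, and weak duality gives $\Delta(x)\le\Gap_g(x,y)$. We claim that every $\delta$-step satisfies
\begin{equation}\label{eq:dich}
\Delta(x^+)\le\Delta(\bar x)-\delta\qquad\text{or}\qquad\Gap_g(x^+,y^+)\le\kappa\delta.
\end{equation}

If $\norm{x^+-\bar x}>r/2$, comparison with the deviation $\bar x$ gives
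\[
\delta\ge\Phi(x^+)+\frac{8\delta}{r^2}\norm{x^+-\bar x}^2-g(\bar x,y^+)\ge\Phi(x^+)+2\delta-\Phi(\bar x),
\]
which is the first alternative.

Otherwise, $\cX'':=\cX\cap\ball(x^+,r/2)$ lies in $\ball(\bar x,r)$, so $f(x^+,y^+)\le f(u,y^+)+9\delta$ for all $u\in\cX''$. By Brouwer's theorem, there is $x^\circ\in\cX''$ with
\[
0\in G_1(x^\circ,y^+)+\frac{288\delta}{r^2}(x^\circ-x^+)+N_{\cX''}(x^\circ).
\]
Lemma~\ref{lem:local}(a), with radius $r/2$ and $u=x^+$, gives
\[
\frac{144\delta}{r^2}\norm{x^\circ-x^+}^2\le f(x^+,y^+)-f(x^\circ,y^+)\le9\delta.
\]
Thus $\norm{x^\circ-x^+}\le r/4$, and the ball constraint is inactive at $x^\circ$. It follows that $\norm{G_1(x^\circ,y^+)+\nu}\le72\delta/r$ for some $\nu\in N_\cX(x^\circ)$. By (H1) and (H3),
\[
f(x^+,y^+)-\min_{\cX}f(\cdot,y^+)\le9\delta+72\delta D/r.
\]
The second player can gain at most $\delta$ within $C$. Since $r\le D$, the gap is at most $\kappa\delta$. This proves \eqref{eq:dich}.

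The invariant $\Delta(\bar x)\le E$ holds initially. It is preserved under both alternatives, because $\kappa\delta=E/2\le E-\delta$. In the final step $\delta=\epsilon/\kappa>E\ge\Delta(\bar x)$, so the first alternative is impossible and the gap is at most $\epsilon$.

All accuracies are at most $LD/\kappa=Lr/100$. Those in the loop exceed $\epsilon/(4\kappa^2)$ and form a geometric sequence with ratio $1-1/(2\kappa)$. Hence $\sum\delta^{-k}\le2\kappa(4\kappa^2/\epsilon)^k+(\kappa/\epsilon)^k$.
\end{proof}

\subsection{Convergence with Exact Gradients}

\begin{proof}[Proof of Lemma~\ref{lem:exact}]
\emph{One step.} Consider \eqref{eq:eg} for a local problem with an $\ell_r$-Lipschitz field and modulus $\mu\le\ell_r$. Suppose that $v=A(z)+\nu\in\cR(z)$ and $\norm v\le4\mu r$. Put $\bar v:=(z-z_+)/\eta$. The optimality condition of the second projection shows that $v_+\in\cR(z_+)$. By nonexpansiveness,
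\begin{equation}\label{eq:eg1}
\norm{v_+-\bar v}\le\ell_r\norm{z_+-w}\le\ell_r\norm{z_+-z+\eta v}=\tfrac12\norm{v-\bar v}.
\end{equation}
Since $z=\Pi_\cW(z+\eta\nu)$, we also have $\norm{\bar v}\le\norm{A(w)+\nu}\le\norm v+\ell_r\norm{w-z}\le\frac32\norm v$. Together with \eqref{eq:eg1}, this gives $\norm{v_+}\le3\norm v$. Therefore
\[
\beta(\norm v+\norm{v_+})\le16\beta r\mu\le\mu/4,
\]
and Lemma~\ref{lem:local}(d) yields $\ip{v-v_+}{\bar v}\ge\frac{\eta\mu}4\norm{\bar v}^2$. Using \eqref{eq:eg1} and $\eta\mu\le\frac12$, we obtain
\begin{align*}
\norm v^2-\norm{v_+}^2&=\norm{v-\bar v}^2-\norm{v_+-\bar v}^2+2\ip{v-v_+}{\bar v}\\
&\ge\tfrac34\norm{v-\bar v}^2+\tfrac{\eta\mu}2\norm{\bar v}^2\ge\tfrac{\eta\mu}4\norm v^2.
\end{align*}
In particular, the hypothesis $\norm v\le4\mu r$ persists. After $\lceil12/(\eta\mu)\rceil$ steps, $\norm v\le4e^{-3/2}\mu r\le\mu r$.

\emph{The stages.} We claim that after stage $i$, the vector $v$ is a residual for the field $A(z)+\mu_i(z-\bar z)$, with $\norm v\le\mu_ir$. This holds for $i=0$ because $\mu_0r=L$. At the start of stage $i$, the updated vector is a residual for the new field, of norm at most $2\mu_ir+\sqrt2\,\mu_ir\le4\mu_ir$. The one-step bound then proves the claim.

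At the end, $v-\mu_i(z-\bar z)$ is a residual for $A$ of norm at most $3\mu_ir$. By Lemma~\ref{lem:local}(c), the gap is at most $9\mu_ir^2\le\delta$. The stage lengths grow geometrically, and the last $\mu_i$ exceeds $\delta/(18r^2)$. The total cost is thus $O(\ell_rr^2/\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Take $r=1/(64\beta)$. By Corollary~\ref{cor:reduction} and Lemma~\ref{lem:exact}, the cost is $O(\ell_rr^2\kappa^6/\epsilon)=O((\ell+\beta L)\beta^4D^6/\epsilon)$. Every operation acts on the two blocks separately, and all parameters are fixed in advance. Hence the method is independent.
\end{proof}

\subsection{Convergence with Stochastic Gradients}\label{app:stoch}

\begin{proof}[Proof of Lemma~\ref{lem:memory}]
Define two sequences indexed by $\mathbb Z$. Let $a_t:=z_t-z_0$ for $1\le t\le T$, and $a_t:=0$ otherwise. Let $c_t:=h(z_0+a_t)-h(z_0)-a_t$. Both are supported on $[1,T]$, and $\norm{c_t-c_s}\le\alpha\norm{a_t-a_s}$ for all $s,t$.

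We work in $\ell^2(\mathbb Z;\R^k)$. Let $S$ be the shift $(Sa)_t=a_{t-1}$, and put
\[
\partial_j:=\mathrm{Id}-S^{2^j},\qquad\mathcal K:=\sum_{j=0}^J\omega_j\partial_j,\qquad\cE:=\sum_{j=0}^J\omega_j\norm{\partial_ja}^2.
\]
For $1\le t\le T$ we have $(\mathcal Ka)_t=z_t-m_t$. By Jensen's inequality, $\sum_{t=1}^T\norm{z_t-m_t}^2\le\cE$. Moreover,
\begin{equation}\label{eq:three}
\sum_{t=1}^T\ip{z_t-m_t}{h(z_t)}=\ip{\mathcal Ka}a+\ip{\mathcal Ka}c+\Big\langle\sum_{t=1}^T(\mathcal Ka)_t,\,h(z_0)\Big\rangle.
\end{equation}

\emph{First term.} Since $S$ is unitary, $\ip{\partial_ja}a=\frac12\norm{\partial_ja}^2$. Hence $\ip{\mathcal Ka}a=\cE/2$.

\emph{Second term.} Iterating the identity $\partial_j=\frac12\partial_{j+1}+\frac12\partial_j^2$ gives
\[
\omega_j\partial_j=\omega_J\partial_J+\tfrac12\sum_{i=j}^{J-1}\omega_i\partial_i^2.
\]
We have $\norm{\partial_i^*c}=\norm{\partial_ic}\le\alpha\norm{\partial_ia}$, and so $|\ip{\partial_i^2a}c|\le\alpha\norm{\partial_ia}^2$. The support of $S^{2^J}a$ is disjoint from $[1,T]$, so
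\[
|\ip{\partial_Ja}c|=|\ip ac|\le\alpha\norm a^2=\tfrac\alpha2\norm{\partial_Ja}^2.
\]
Thus $|\omega_j\ip{\partial_ja}c|\le\alpha\cE/2$ for each $j$, and $|\ip{\mathcal Ka}c|\le\alpha(J+1)\cE/2\le\cE/8$.

\emph{Third term.} The sequence $\partial_ja$ has sum zero and is supported on $[1,T+2^j]$. Its sum over $[1,T]$ is therefore minus the sum of $2^j$ of its entries, and has norm at most $2^{j/2}\norm{\partial_ja}$. By Cauchy--Schwarz and $\omega_j2^j\le1$, the third term has absolute value at most
\[
\norm{h(z_0)}\sqrt{(J+1)\cE}\le\cE/8+2(J+1)\norm{h(z_0)}^2.
\]
So \eqref{eq:three} is at least $\cE/4-2(J+1)\norm{h(z_0)}^2$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:epoch}]
Extend $h(\cdot\,;z^\star)$ from $\cW$ to the whole space by $h(z):=z-z^\star+e(\Pi_\cW z;z^\star)$. By Lemma~\ref{lem:local}(b), this map satisfies the hypothesis of Lemma~\ref{lem:memory} with $\alpha=3\beta r$. It is $\frac54$-Lipschitz and vanishes at $z^\star$.

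Let $\xi_t,\xi_t'$ be the errors in $g_t,g_t'$. The vector $(m_t-w_t)/\eta-g_t$ lies in $N_\cW(w_t)$, so
\[
m_t-z_t=\eta(v_t+\xi_t')\qquad\text{for some }v_t\in\cR(w_t).
\]
Since $\norm{\Pi_\cW m_t-w_t}\le\norm{m_t-w_t}$ and $\eta\ell_A\le\frac1{10}$,
\begin{equation}\label{eq:wz}
\norm{w_t-z_t}\le\tfrac1{10}\big(\norm{m_t-z_t}+\norm{w_t-z_t}\big)+\eta\norm{\xi_t-\xi_t'}.
\end{equation}
Hence $\norm{w_t-z_t}^2\le\frac2{81}\norm{m_t-z_t}^2+\frac{200}{81}\eta^2\norm{\xi_t-\xi_t'}^2$. By Young's inequality,
\begin{align*}
\ip{m_t-z_t}{h(w_t)-h(z_t)}&\le\tfrac18\norm{m_t-z_t}^2+\tfrac{25}8\norm{w_t-z_t}^2\\
&\le\tfrac14\norm{m_t-z_t}^2+8\eta^2\norm{\xi_t-\xi_t'}^2.
\end{align*}
Summing over $t$ and adding Lemma~\ref{lem:memory} gives
\[
\eta\sum_{t=1}^T\ip{v_t+\xi_t'}{h(w_t)}\le\tfrac{25}8(J+1)R^2+8\eta^2\sum_{t=1}^T\norm{\xi_t-\xi_t'}^2.
\]
By Lemma~\ref{lem:local}(d) with $v'=0$, we have $\ip{v_t}{h(w_t)}\ge\frac\mu2\norm{w_t-z^\star}^2$. The point $w_t$ is determined before $\xi_t'$ is drawn, so
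\[
-\E\ip{\xi_t'}{h(w_t)}\le\tfrac54b\,\E\norm{w_t-z^\star}\le\tfrac\mu4\E\norm{w_t-z^\star}^2+\frac{25b^2}{16\mu}.
\]
Finally, $\E\norm{\xi_t-\xi_t'}^2\le4\sigma^2$. Therefore
\[
\frac\mu{4T}\sum_{t=1}^T\E\norm{w_t-z^\star}^2\le\frac{25(J+1)R^2}{8\eta T}+32\eta\sigma^2+\frac{25b^2}{16\mu},
\]
and Jensen's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stoch}]
Let $\bar J:=\lceil C\log\Xi\rceil$ for a large absolute constant $C$, and take $r:=1/(64\beta(\bar J+1))$. Then Lemma~\ref{lem:epoch} applies to every epoch with $J\le\bar J$. We verify this bound on $J$ in Step 3.

\emph{Step 1: reducing the distance by a factor of eight.} In the setting of Lemma~\ref{lem:epoch}, suppose that $b\le10^{-3}\mu R$. Take
\[
\eta=\min\Big\{\frac1{10\ell_A},\frac{10^{-7}\mu R^2}{\sigma^2}\Big\},
\]
and let $J\ge0$ be the least integer with $2^J\ge10^6(J+1)/(\mu\eta)$. Then $\E\norm{\bar w-z^\star}^2\le10^{-4}R^2$. By Markov's inequality, $\norm{\bar w-z^\star}\le R/48$ with conditional probability at least $3/4$.

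Run $\lceil8\log(1/p')\rceil$ epochs from $z_0$. By the Azuma--Hoeffding inequality, more than half of them succeed with probability at least $1-p'$. Each player selects one of its own output blocks that lies within $R/24$ of more than half of its output blocks, or any block if none qualifies. On the event above, every successful block qualifies, and every qualifying block is within $R/24+R/48=R/16$ of the corresponding block of $z^\star$. The selected pair lies in $\cW$ and is within $R/8$ of $z^\star$.

\emph{Step 2: solving a basic local problem.} Let $A$ be its field and let $\delta\le Lr$. Put
\[
I:=\Big\lceil\log_2\frac{12Lr}\delta\Big\rceil,\qquad\mu_i:=\frac{2^i\delta}{24(I+1)r^2},\qquad R_i:=2^{1-i}r,\qquad z^0:=\bar z.
\]
Given $z^0,\dots,z^i$, let $z_i^\star$ solve the local problem with field
\[
A_i(z):=A(z)+\sum_{j\le i}\mu_j(z-z^j).
\]
This problem has modulus $\mu_i$, and $A_i$ is $(\ell_r+2\mu_i)$-Lipschitz. For $i<I$, obtain $z^{i+1}$ by applying Step 1 to it from $z^i$, with $R=R_i$. The output is $z^I$.

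Suppose that every application succeeds. We show by induction that $\norm{z^i-z_i^\star}\le R_i$, which is clear for $i=0$. Step 1 gives $\norm{z^{i+1}-z_i^\star}\le R_i/8$. The vector $\mu_{i+1}(z_i^\star-z^{i+1})$ is a residual for $A_{i+1}$ at $z_i^\star$. So Lemma~\ref{lem:local}(b,d) gives
\[
\norm{z_{i+1}^\star-z_i^\star}\le\tfrac52\norm{z_i^\star-z^{i+1}}\le\tfrac5{16}R_i,
\]
and $\norm{z^{i+1}-z_{i+1}^\star}\le\frac7{16}R_i\le R_{i+1}$, as required.

Summing the displayed bounds shows that $\norm{z_I^\star-z^j}\le2R_j$ for all $j\le I$. Hence $A$ has a residual at $z_I^\star$ of norm at most $\sum_j2\mu_jR_j=\delta/(6r)$. By Lemma~\ref{lem:local}(c), $\Gap_\varphi(z_I^\star)\le\delta/2$. The objective of a basic problem is $2L$-Lipschitz in each block, so its gap is $3L$-Lipschitz. Thus $\Gap_\varphi(z^I)\le\delta/2+3LR_I\le\delta$.

\emph{Step 3: the total cost.} Use this solver in Corollary~\ref{cor:reduction}. There $\delta\ge\epsilon/(16\kappa^4)$, so $I=O(\log(\Xi\bar J))$. The product $\mu_iR_i=\delta/(12(I+1)r)$ does not depend on $i$. In every epoch,
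\[
\frac1{\mu\eta}=O\left(\frac{(I+1)\ell_rr^2}\delta+\frac{(I+1)^2\sigma^2r^2}{\delta^2}\right)\le(\Xi\bar J)^{O(1)}.
\]
Hence $J=O(\log\Xi+\log\bar J)$, with a constant that does not depend on $C$. So $J\le\bar J$ when $C$ is large. With $C$ fixed, $\mu_iR_i=\Omega(\epsilon/(\beta^3D^4\log^4\Xi))$, and the condition on $b$ in Step 1 holds when $c_0$ is small.

Step 1 is applied at most $\Xi^{O(1)}$ times. Choose $p'$ to be $p$ divided by this number, and apply a union bound to the first failure. Each local problem costs $\tO(\ell_rr^2/\delta+\sigma^2r^2/\delta^2)$ oracle calls. By Corollary~\ref{cor:reduction}, the total is $\tO(\ell_rr^2\kappa^6/\epsilon+\sigma^2r^2\kappa^{10}/\epsilon^2)$, which is the stated bound. All operations, including the selection in Step 1, act on the two blocks separately.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonsmooth}]
The proof of Theorem~\ref{thm:stoch} used the regularity of $G$ in two ways.

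The first was the existence of solutions of local problems, and of $x^\circ$ in Lemma~\ref{lem:release}. In the definitions of residuals and of $x^\circ$, replace $G(z)$ by
\[
\bar G(z):=\bigcap_{t>0}\overline{\operatorname{conv}}\;G(\cZ\cap\ball(z,t)).
\]
This map has a closed graph and convex values, which contain $G(z)$ and lie in $\ball(0,L)$. Scaling $\nu$ in (H1) shows that $\ip\nu{h_1}\ge0$. By the continuity of $f$ and $h$, (H1) with $\nu=0$ passes to every element of $\bar G(z)$. So (H1) and Lemma~\ref{lem:local} hold for all these elements. Let $\bar A$ be the corresponding set-valued field. Solutions exist by Kakutani's theorem, applied to $(z,a)\mapsto\{\Pi_\cW(z-a)\}\times\bar A(z)$ on the product of $\cW$ and a large ball. The same argument gives $x^\circ$.

The second was \eqref{eq:wz}. Now $\norm{A(z)-A(z')}\le\ell_A\norm{z-z'}+2L$, where $\ell_A$ accounts only for the quadratic terms. So \eqref{eq:wz} holds with $\norm{\xi_t-\xi_t'}+2L$ in place of $\norm{\xi_t-\xi_t'}$. This quantity has second moment at most $4(\sigma+L)^2$, and the rest of the proof is unchanged.
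\end{proof}

\section{Convex Markov Games}\label{app:cmg}

\subsection{Properties of the Utility}

\begin{proof}[Proof of Proposition~\ref{prop:cmg}]
We treat the first player. Define
\[
h_1(z;u)_s:=\chi_s(z)\,(x_s-u_s),\qquad\chi_s(z):=\frac{d^{u,y}(s)}{d^{x,y}(s)}.
\]

\emph{(H1).} Fixing $y$ leaves an MDP. Convexity of $F_1(\cdot\,;y)$ and the performance difference identity \citep{KL}, for the reward $\psi^z$, give
\[
U(x,y)-U(u,y)\le\ip{\psi^z}{\lambda_1(x,y)-\lambda_1(u,y)}=\sum_sd^{u,y}(s)\ip{Q^z(s,\cdot)}{x_s-u_s}=\ip{G_1(z)}{h_1(z;u)}.
\]
Since $\cX$ is a product over states, every $\nu\in N_\cX(x)$ satisfies $\ip{\nu_s}{x_s-u_s}\ge0$ for all $s$. Hence $\ip\nu{h_1}\ge0$. This argument is valid for any subgradient $\psi^z$.

\emph{(H2).} Let $\zeta:=\norm{z-z'}$. Corresponding rows of the state transition matrices of $z$ and $z'$ differ by at most $\sqrt n\,\zeta$ in the $1$-norm. The resolvent identity gives
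\begin{equation}\label{eq:dlip}
\norm{d^z-d^{z'}}_1\le\frac{\gamma\sqrt n\,\zeta}{1-\gamma},\qquad\norm{\lambda_1(z)-\lambda_1(z')}_1\le\frac{\sqrt n\,\zeta}{1-\gamma}.
\end{equation}
So $\log d^z(s)$ is $\frac\beta4$-Lipschitz in $z$. Suppose that $\norm{x-u},\norm{x'-u}\le t\le1/\beta$. Then $|\log\chi_s|\le\beta t/4\le\frac14$ at both $z$ and $z'$, and $|\log\chi_s(z)-\log\chi_s(z')|\le\beta\zeta/2$. As $e^{1/4}\le\frac43$, we get $|\chi_s(z)-1|\le\beta t/3$ and $|\chi_s(z)-\chi_s(z')|\le2\beta\zeta/3$. Now (H2) follows from
\[
e_1(z;u)_s-e_1(z';u)_s=(\chi_s(z)-1)(x_s-x_s')+(\chi_s(z)-\chi_s(z'))(x_s'-u_s).
\]

\emph{(H3).} We have $\norm{h_1}^2\le2\sum_sd^{u,y}(s)^2/\dmin^2\le D^2$ and $\operatorname{diam}\cX\le\sqrt{2|\cS|}\le D$.

\emph{Bounds on $G$.} From $\norm{Q^z}_\infty\le L_F/(1-\gamma)$ we get $\norm{G_1}\le\sqrt{|\cA|}\,L_F/(1-\gamma)$. By \eqref{eq:dlip} and Assumption~\ref{as:smooth}, $\norm{\psi^z-\psi^{z'}}_\infty\le2L_F\sqrt n\,\zeta/(1-\gamma)$. Write $Q^z=(\mathbf I-\gamma\mathbf P^z)^{-1}\psi^z$, where $\mathbf P^z$ is the transition matrix on $\cS\times\cA$. Its rows also change by at most $\sqrt n\,\zeta$ in the $1$-norm, so $\norm{Q^z-Q^{z'}}_\infty\le3L_F\sqrt n\,\zeta/(1-\gamma)^2$. Therefore
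\[
\norm{G_1(z)-G_1(z')}\le\sqrt{|\cA|}\Big(\norm{d^z-d^{z'}}_1\norm{Q^z}_\infty+\norm{Q^z-Q^{z'}}_\infty\Big)\le\frac{4L_F\sqrt{|\cA|\,n}}{(1-\gamma)^2}\,\zeta.
\]
Combining the bounds for the two players gives $L$ and $\ell$.
\end{proof}

\subsection{Stochastic Estimators}

\begin{proof}[Proof of Lemma~\ref{lem:est}]
Each player uses $K+O(1)$ episodes in expectation, each of expected length $O(1/(1-\gamma))$. The records in step 1 are independent with law $\lambda_1(z)$. Hence $\E\norm{\hat\lambda_k-\lambda_1(z)}^2\le1/k$ and $\E\norm{\hat\lambda_{2k}-\hat\lambda_k}^2\le1/(2k)$.

The expectation of $\hat\psi$ telescopes to $\E\nabla_\lambda F_1(\hat\lambda_{2^K};y)$, so $\norm{\E\hat\psi-\psi^z}_\infty\le L_F2^{-K/2}$. Also,
\[
\E\norm{\hat\psi}_\infty^2\le2L_F^2+2\sum_{i=1}^K2^{-i}\cdot4^i\cdot L_F^22^{-i}=2(K+1)L_F^2.
\]
This gives the bound on the second moment.

The episode in step 2 is independent of $\hat\psi$, and $(s_N,a_N)=(s,a)$ with probability $d^z(s)/|\cA|$. So the mean of the returned vector is \eqref{eq:pg}, with $\E\hat\psi$ in place of $\psi^z$ in the definition of $Q^z$. The first player's bias is thus at most $\sqrt{|\cA|}\,L_F2^{-K/2}/(1-\gamma)$, and similarly for the second player.
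\end{proof}

\subsection{Convergence and Lower Bounds}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
With the constants of Proposition~\ref{prop:cmg}, we have $\epsilon\le LD$ and
\[
\frac{(\ell+\beta L)\beta^4D^6}\epsilon=O(T_\epsilon),\qquad\beta^8D^{10}=O\left(\frac{n^4}{(1-\gamma)^8\dmin^{18}}\right).
\]
Part (i) now follows from Theorem~\ref{thm:exact}.

For (ii), let $K=\lceil C'\log T_\epsilon\rceil$, and let each oracle call average
\[
M=\left\lceil\frac{n^3L_F}{(1-\gamma)^4\dmin^7\,\epsilon}\right\rceil
\]
independent copies of the estimator. By Lemma~\ref{lem:est}, this oracle has
\[
b=\frac{\sqrt n\,L_F2^{-K/2}}{1-\gamma},\qquad\sigma^2=\frac{2(K+1)n^2L_F^2}{(1-\gamma)^2M}+b^2.
\]
The quantities $\beta$, $D$, $M$, $L/\epsilon$ and $\ell/\epsilon$ are at most $T_\epsilon^{O(1)}$, and $\Xi\le(KT_\epsilon)^{O(1)}$. For a large absolute constant $C'$, the bias condition of Theorem~\ref{thm:stoch} therefore holds, and $b^2$ is the smaller term of $\sigma^2$. By the choice of $M$, we have $\sigma^2\beta^8D^{10}/\epsilon^2=O(KT_\epsilon)$. So the method makes $\tO(T_\epsilon)$ calls. Each uses $O(MK/(1-\gamma))$ samples in expectation, which gives the stated total.
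\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
(i) Let $\cS=\{0,1\}$, $|\cA|=2$, $|\cB|=1$ and $U(z)=d^z(0)$. From either state, one action leads to state $0$ with probability $\frac12-8\epsilon$. The other action $\bar a$ leads there with probability $\frac12+8\epsilon$. The two instances differ in which action is $\bar a$. Since $d^z(s)\ge\frac14$,
\[
U(z)-\min U=8\epsilon\sum_sd^z(s)x_s(\bar a)\ge2\epsilon\big(x_0(\bar a)+x_1(\bar a)\big).
\]
An $\epsilon$-Nash equilibrium thus has $x_0(\bar a)+x_1(\bar a)\le\frac12$, which identifies the instance. To identify it with probability $2/3$, the Kullback--Leibler divergence between the two laws of the transcript must be $\Omega(1)$. By the chain rule, this divergence is $O(\epsilon^2)$ times the expected number of samples.

(ii) We use the following theorem of \citet{Nem}. For every deterministic method that is given a vector $c$ and makes $t$ multiplications by $\mathbf M$ and $\mathbf M^\top$, there is an instance in dimension $O(t)$ with $\norm{\mathbf M}\le1$, $c=\mathbf Mx^\star$ and $\norm{x^\star}\le1$, on which the output $x$ has $\norm{\mathbf Mx-c}=\Omega(1/t)$. On the unit balls, the function $f(x,y)=\ip y{\mathbf Mx-c}$ is $(1,2)$-HCC with $e=0$, $\ell=1$ and $L=3$. One gradient evaluation costs two multiplications, and $\Gap_f(x,y)\ge\norm{\mathbf Mx-c}$.
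\end{proof}

\end{document}
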